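\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\I{{\mathcal I}}
\def\a{{\mathfrak a}}
\def\m{{\mathfrak m}}
\def\cc{{\mathfrak c}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Depth and the effective membership problem for polynomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the degrees needed to represent the elements of a polynomial
ideal are governed by the number $\ell$ of levels in a filtration of its zero
scheme by depth. For generators of degree $d$ on an affine variety of dimension
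$n$ we obtain representations of degree $\deg\Phi+(Cd)^{O(n^{\ell+1})}$, with no
assumption at infinity, and we prove that for every $\ell$ the order
$n^{\ell+1}$ is optimal. The effective Nullstellensatz is the case $\ell=0$.
Cohen-Macaulay ideals have $\ell=1$, and for them the optimal exponent is
quadratic in $n$. There is a similar upper bound for the regularity of
homogeneous ideals.
\end{abstract}

\maketitle

\section{Introduction}

Consider an algebraic variety $V\subset\C^N$ of dimension $n$ and polynomials
$F_1,\ldots,F_m$ of degree at most $d$, where $d\ge2$. A polynomial $\Phi$ in the
ideal $(F_j)$ on $V$ has a representation
\begin{equation}\label{rep}
\Phi=F_1Q_1+\cdots+F_mQ_m\quad\text{on } V,
\end{equation}
and the effective membership problem asks what degrees are needed in it. For
$V=\C^n$ there are two classical answers.

\smallskip\noindent
\emph{One can always achieve $\deg(F_jQ_j)\le\deg\Phi+d^{2^{O(n)}}$, and there
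are ideals for which a doubly exponential bound is necessary.}

\smallskip\noindent
\emph{If the $F_j$ have no common zeros, one can achieve
$\deg(F_jQ_j)\le\deg\Phi+2d^n$, and the exponent $n$ cannot be lowered.}

\smallskip
The first statement is due to Hermann, \cite{Her}, and Mayr and Meyer,
\cite{MM}; see also \cite{Yap}. The second is the effective Nullstellensatz of
Brownawell, Koll\'ar and Jelonek, \cite{Br,Kol,Jel}.

It is natural to ask what property of an ideal decides where it lies between
these extremes, cf.\ \cite{BM}. Singly exponential bounds are known for complete
intersections, \cite{BY,DFGS,AG}. Andersson and Wulcan, \cite{AW}, extended them
to singular $V$ under conditions on certain degeneracy loci, the BEF-varieties.
For unmixed ideals membership can be decided in singly exponential time,
\cite{DFGS}, but without producing \eqref{rep}. There are also general bounds
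that are doubly exponential only in the dimension of the zero set,
\cite{CS,MR}, or, for homogeneous ideals, in the difference between dimension
and depth, \cite{HS}.

In this paper we give an answer in terms of an invariant of the affine zero
scheme, and we show that it is of the right order.

\smallskip
Let $Z$ be the subscheme of $V$ defined by the $F_j$, and let $\depth_xZ$ be the
depth of its local ring at the point $x$. Put $n_0=n$ and
\begin{equation}\label{seq}
n_{i+1}=\dim\{x\in Z;\ \depth_xZ<n_i\},
\end{equation}
as long as this set is nonempty. The sets in \eqref{seq} are BEF-varieties, and
we obtain a sequence $n=n_0>n_1>\cdots>n_\ell\ge0$, see Section~\ref{bef}. We say
that $Z$ has $\ell$ \emph{levels}, and we call
$$
k_0=n_0-n_1,\quad\ldots,\quad k_{\ell-1}=n_{\ell-1}-n_\ell,\quad k_\ell=n_\ell
$$
its \emph{gaps}. Their sum is $n$.

\begin{thm}\label{upper}
Let $V\subset\C^N$ be an algebraic variety of dimension $n$. There is a constant
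$C$, depending only on $V$, such that the following holds. If $F_1,\ldots,F_m$
have degree at most $d$ and their zero scheme in $V$ has gaps
$k_0,\ldots,k_\ell$, then every $\Phi$ in $(F_j)$ on $V$ has a representation
\eqref{rep} with
\begin{equation}\label{bound}
\deg(F_jQ_j)\le\deg\Phi+(Cd)^{e},\qquad e=(2k_0+2)(2k_1+2)\cdots(2k_\ell+2).
\end{equation}
The $Q_j$ can be chosen to depend linearly on $\Phi$. If $V=\C^n$ one can take
$C=12$.
\end{thm}

Nothing is assumed about the number of generators or about their behaviour at
infinity.

\begin{ex}
If $Z$ is empty, then $\ell=0$. Suppose that $Z$ has pure dimension less than
$n$. If $Z$ is Cohen-Macaulay, then $\ell=1$ and $e\le(n+2)^2$. If it fails to be
Cohen-Macaulay on a set of dimension $s\ge0$, then $n_2=s$ and
$e\le2(n+2)^24^s$. Thus the bound is singly exponential when $Z$ has isolated
singularities, however large its dimension and however small its depth. In
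general $\ell$ is at most the number of values of the function
$x\mapsto\depth_xZ$.
\end{ex}

Our second result says that the product of the gaps in \eqref{bound} is
unavoidable.

\begin{thm}\label{lower}
Let $\ell\ge1$, let $\kappa_0,\ldots,\kappa_\ell$ be positive integers, and let
$n=2\kappa_0+\cdots+2\kappa_{\ell-1}+\kappa_\ell+3$. There is a constant $c$ such
that for each $d\ge2$ there are polynomials $F_j$ in $\C^n$ of degree at most
$d+c$, and $\Phi\in(F_j)$ of degree at most $c$, with the following properties.
The zero scheme has $\ell$ levels, with gaps
$$
2\kappa_0+2,\quad 2\kappa_1,\quad\ldots,\quad2\kappa_{\ell-1},\quad\kappa_\ell+1,
$$
and in every representation \eqref{rep} some $Q_j$ has degree at least
$d^{\kappa_0\kappa_1\cdots\kappa_\ell}$.
\end{thm}

Let $\beta(n,\ell,d)$ be the least number such that
$\deg(F_jQ_j)\le\deg\Phi+\beta(n,\ell,d)$ can be achieved for all ideals in
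$\C^n$ with generators of degree at most $d$ and at most $\ell$ levels. Apply the
inequality between the arithmetic and geometric means to \eqref{bound}, and take
$\kappa_0=\cdots=\kappa_{\ell-1}\le\kappa_\ell$ in Theorem~\ref{lower}. For
$\ell\ge1$ and $n\ge2\ell+4$ this gives
\begin{equation}\label{sharp}
\Big\lfloor\frac{n-3}{2\ell+1}\Big\rfloor^{\ell+1}\le
\limsup_{d\to\infty}\frac{\log\beta(n,\ell,d)}{\log d}\le
\Big(\frac{2n}{\ell+1}+2\Big)^{\ell+1}.
\end{equation}
So \emph{for each fixed $\ell$ the optimal exponent has order exactly
$n^{\ell+1}$}. The Nullstellensatz is the first step of a hierarchy, and the
doubly exponential growth of Hermann and Mayr-Meyer is reached when $\ell$ is
proportional to $n$.

The case $\ell=1$ already differs from the known singly exponential cases. For
complete intersections the exponent is at most $n$. By Theorem~\ref{lower} there
are Cohen-Macaulay ideals, even supported on a linear subspace, for which it is
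about $n^2/8$.

\smallskip
The definition \eqref{seq} also makes sense for subschemes of $\P^n$. For the
Castelnuovo-Mumford regularity the last gap does not contribute.

\begin{thm}\label{regthm}
Let $J\subset\C[z_0,\ldots,z_n]$ be a proper nonzero homogeneous ideal generated
in degrees at most $d$, and let $k_0,\ldots,k_\ell$ be the gaps of the subscheme
of $\P^n$ that it defines. Then
$$
\reg J\le(n+1)^2(12d)^{2(2k_0+1)\cdots(2k_{\ell-1}+1)}.
$$
\end{thm}

For $V=\C^n$ the constant in the Max Noether theorem \cite[Theorem~1.5]{AW} is at
most the regularity of the ideal generated by the homogenizations of the $F_j$.
Theorem~\ref{regthm} therefore gives an explicit bound for it.

\smallskip
Hermann eliminates one variable at a time, and each step squares the size of the
problem. We eliminate $k_i$ variables at once, at the cost of raising the size to
the power $2k_i+1$. This requires the cokernel to be flat outside a set of
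codimension $k_i$. It seems hard to keep this property if the equation is
replaced by a new one at each step. We therefore keep the original equation
throughout, and solve it approximately by operators that are linear over smaller
and smaller subrings.

The two sides of \eqref{sharp} differ by a factor that is exponential in $\ell$.
In particular we do not determine the base of the double exponential for
arbitrary ideals, and when all gaps are small, \eqref{bound} is weaker than
Hermann's bound.

\section{BEF-varieties}\label{bef}

Let $M$ be a finitely generated module over $R=\C[x_1,\ldots,x_n]$. For
$x\in\C^n$ let $\depth_xM$ be the depth of the localization $M_x$, interpreted as
$\infty$ if $M_x=0$. For $0\le j\le n$ put
$$
W_j=W_j(M)=\{x\in\C^n;\ \depth_xM<j\}.
$$
By the Auslander-Buchsbaum formula, $W_j$ is the set where the projective
dimension of $M$ exceeds $n-j$. It is thus the set where mapping number $n-j+1$
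in a free resolution of $M$ drops rank, which is a BEF-variety in the sense of
\cite{AW}. It is closed, and by the Buchsbaum-Eisenbud theorem,
\cite[Theorem~20.9]{Eis},
\begin{equation}\label{dimW}
\dim W_j<j.
\end{equation}

Suppose that $M$ is a module over a finitely generated $\C$-algebra that is
finite over $R$, with corresponding projection $\pi$ to $\C^n$. Then, see
\cite[Section~1.2]{BH},
\begin{equation}\label{finite}
\depth_yM=\min_{\pi(x)=y}\depth_xM.
\end{equation}
In particular, a finite projection $V\to\C^n$ maps
$\{x\in Z;\ \depth_xZ<j\}$ onto the set $W_j$ of the coordinate ring of $Z$.
Hence the sequence \eqref{seq} is strictly decreasing. Moreover, if $\delta$ is
the largest depth that occurs on the set in \eqref{seq}, then
$n_{i+1}\le\delta$ by \eqref{dimW}. The value $\delta$ does not occur on the next
set, so $\ell$ is at most the number of values of the depth.

\begin{lma}\label{koszul}
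Let $t=(t_1,\ldots,t_\nu)$, $\nu\le n$, be elements of $R$. If the Koszul homology
$H_1(t;M)$ has finite length, then its support is contained in $W_\nu$.
\end{lma}

\begin{proof}
At a prime where $H_1(t;M)$ vanishes, so do all $H_i(t;M)$, $i\ge1$, see
\cite[Theorem~17.6]{Eis}. Hence all of these modules have finite length. If
$\depth_xM\ge\nu$, the Koszul complex of $t$ on $M_x$ has length $\nu$ and terms
of depth at least $\nu$. It is then acyclic by the acyclicity lemma,
\cite[Lemma~20.11]{Eis}.
\end{proof}

\section{Complete intersections}\label{ci}

The degree of a vector of polynomials is the largest total degree of its
entries. A linear map $T$ between free modules over polynomial rings has
\emph{excess} at most $b$ if $\deg Tg\le\deg g+b$ for all $g$. Excesses add under
composition.

We will use two known estimates. Let $a_1,\ldots,a_i$ be polynomials of degree at
most $D$ in $\nu\ge1$ variables, where $D\ge3$.

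\smallskip\noindent
(N) \emph{If the $a_j$ have no common zeros, then $1=\sum a_jb_j$ with
$\deg(a_jb_j)\le2D^\nu$.} See \cite{Kol,Jel}.

\smallskip\noindent
(CI) \emph{If $i\le\nu$ and the common zero set is empty or of codimension $i$,
then each $g\in(a_1,\ldots,a_i)$ can be written $g=\sum a_jb_j$ with
$\deg(a_jb_j)\le\deg g+iD^i$.} See \cite{DFGS} and \cite[Theorem~1.3]{AG}.

\smallskip
We need division by a complete intersection in the form of linear operators. The
operator $s$ below comes from the classical duality given by the Bezoutian, see
\cite{SS}.

\begin{lma}\label{split}
Let $A$ be a polynomial ring in $\nu$ variables, and let $a_1,\ldots,a_k\in A$,
$k\le\nu$, have degree at most $D\ge3$. Put $I_i=(a_1,\ldots,a_i)$, $I_0=0$, and
assume that for each $i$ the zero set of $I_i$ is empty or of codimension $i$.
Let $t_1,\ldots,t_\nu$ be general linear coordinates and let
$A'=\C[t_{k+1},\ldots,t_\nu]$. Then there are $A'$-linear maps
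$s,q_1,\ldots,q_k\colon A\to A$ of excess at most $3k^2D^k$ such that, for all
$g\in A$,
\begin{enumerate}
\item[(a)] $s(I_k)=0$, $g-sg\in I_k$, and $sg$ has degree at most $k(D-1)$ in
$t_1,\ldots,t_k$;
\item[(b)] $q_i(I_{i-1})\subset I_{i-1}$ and $q_i(a_ig)\equiv g$ modulo $I_{i-1}$.
\end{enumerate}
\end{lma}

\begin{proof}
Fix $i$ and put $A_i=\C[t_{i+1},\ldots,t_\nu]$. We first construct an
$A_i$-linear map $s_i$ of excess at most $2i^2D^i$ that satisfies (a) with $i$ in
place of $k$. If $I_i=A$, take $s_i=0$.

Otherwise, since the coordinates are general, $B=A/I_i$ is finite over $A_i$, and
$|t_j|\le C(1+|t_{i+1}|+\cdots+|t_\nu|)$ on the zero set of $I_i$. As $I_i$ is
unmixed, $B$ is torsion free over $A_i$, and its rank $\rho$ is at most $D^i$ by
B\'ezout's theorem. For $j\le i$ let $P_j\in A_i[t_j]$ be the characteristic
polynomial of multiplication by $t_j$ on the generic fiber of $B$. It belongs to
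$I_i$ and is monic of degree $\rho$ in $t_j$. By the estimate of $|t_j|$ its total
degree is $\rho$ as well. By (CI) we can write $P_j=\sum_lc_{jl}a_l$ with
$\deg c_{jl}\le\rho+iD^i$.

Let $\tau g\in A_i$ be the coefficient of $(t_1\cdots t_i)^{\rho-1}$ in the
remainder of $g$ modulo $P_1,\ldots,P_i$. The map $\tau$ lowers degrees by at
least $i(\rho-1)$. Hence $\lambda g:=\tau(g\det c)$ has excess at most
$i^2D^i+i$. By Cramer's rule $I_i\det c\subset(P_1,\ldots,P_i)$, so
$\lambda(I_i)=0$.

Let $t'$ be a second copy of $t=(t_1,\ldots,t_i)$; we suppress the remaining
variables. Write $a_l(t')-a_l(t)=\sum_j\Delta_{lj}\,(t_j'-t_j)$ with
$\deg\Delta_{lj}\le D-1$, and let $\Delta=\det(\Delta_{lj})$. Define
$$
s_ig=\lambda\big(g(t')\Delta(t,t')\big),
$$
where $\lambda$ acts in the variables $t'$. Then $s_i(I_i)=0$, the degree of
$s_ig$ in $t$ is at most $i(D-1)$, and the excess is at most
$i^2D^i+iD\le2i^2D^i$.

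To see that $s_ig=g$ in $B$ we compute in $B[t']$, where $t'-t$ is a regular
sequence. There the vector $P(t')$ is the image of $t'-t$ under the matrix
$c(t')(\Delta_{lj})$. It is also the image of $t'-t$ under the diagonal matrix
with entries $\delta_j=(P_j(t')-P_j(t))/(t_j'-t_j)$. The two matrices induce
homotopic maps from the Koszul complex of $P(t')$ to the acyclic Koszul complex of
$t'-t$, so their determinants are congruent modulo $P(t')$. Since
$(t_j'-t_j)\delta_j=P_j(t')$, we get
$$
g(t')\det c(t')\,\Delta\equiv g(t')\,\delta_1\cdots\delta_i\equiv
g(t)\,\delta_1\cdots\delta_i\quad\text{modulo }P(t').
$$
Now apply $\tau$ in the variables $t'$. Since $\delta_j$ is monic of degree
$\rho-1$ in $t_j'$, we have $\tau(\delta_1\cdots\delta_i)=1$. Thus $s_ig=g$ in $B$.

Let $s=s_k$. For each monomial $\mu$ in $t_1,\ldots,t_k$ use (CI) to write
$\mu-s_i\mu=\sum_{j\le i}a_jb_j$. Put $q_i\mu=b_i$ and extend $q_i$ by
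$A'$-linearity. Its excess is at most $3k^2D^k$, and
$$
g-s_ig\equiv a_i\,q_ig\quad\text{modulo }I_{i-1}
$$
for all $g$. Since $s_i(I_i)=0$ and $a_i$ is a nonzerodivisor modulo $I_{i-1}$,
(b) follows.
\end{proof}

\section{Division problems over a subring}\label{models}

In this section $R=\C[x_1,\ldots,x_n]$, and $\varphi\colon E_1\to E_0=R^r$ is a map
of free $R$-modules of finite rank, given by a matrix of degree at most $d$. We
put $\I=\im\varphi$, $M=E_0/\I$ and $W_j=W_j(M)$.

Let $A\subset R$ be a subring generated by $\nu$ linearly independent linear forms,
and let $\pi\colon\C^n\to\C^\nu$ be the corresponding projection. Let $S\ge d$. A
\emph{model of size $S$} over $A$ consists of $A$-linear maps
$$
\alpha\colon E_0\to A^p,\qquad\gamma\colon A^p\to E_0,\qquad H\colon E_0\to E_1,
$$
of excess at most $S$, with $p\le S$, such that
\begin{equation}\label{model}
g=\gamma\alpha g+\varphi Hg\quad\text{for all }g\in\I,
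\end{equation}
and such that the $A$-module $\alpha\I$ is generated by elements
$\alpha\varphi f$ with $\deg f\le S$.

Thus $H$ solves the division problem up to an error that has finite rank over $A$.
Notice that $\gamma\alpha\I\subset\I$. Over $A=R$ there is a model of size
$\max(r,d)$, given by $\alpha=\gamma=1$ and $H=0$.

For $y\in\C^\nu$ let $\m_y\subset A$ be the maximal ideal of $y$.

\begin{lma}\label{flat}
If there is a model over $A$ and $y\notin\pi(W_\nu)$, then
$\I\cap\m_yE_0=\m_y\I$.
\end{lma}

\begin{proof}
The $R$-module $T=(\I\cap\m_yE_0)/\m_y\I$ is $\Tor_1^A(M,A/\m_y)=H_1(t;M)$, where
$t_1,\ldots,t_\nu$ generate $\m_y$. If $g\in\I\cap\m_yE_0$, then $Hg\in\m_yE_1$, and
so $g\equiv\gamma\alpha g$ modulo $\m_y\I$ by \eqref{model}. Thus $T$ is contained
in the image in $\I/\m_y\I$ of the finitely generated $A$-module
$\gamma\alpha\I$. It follows that $T$ has finite length. By Lemma~\ref{koszul} its
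support lies in $W_\nu\cap\pi^{-1}(y)$, which is empty.
\end{proof}

Given a model of size $S$, put $D=8S^2$. Let $\a$ be the set of $a\in A$ of degree
at most $D$ for which there is an $A$-linear map $X\colon E_0\to E_1$ such that
\begin{equation}\label{inverse}
\varphi Xg=ag\quad\text{for all }g\in\I,
\end{equation}
and such that $X$ and $\varphi X$ have excess at most $D$. It is a vector space
over $\C$. The next lemma takes the place of Cramer's rule.

\begin{lma}\label{cramer}
The common zero set of $\a$ is contained in $\pi(W_\nu)$.
\end{lma}

\begin{proof}
Let $y\notin\pi(W_\nu)$. We first correct the model so that the error vanishes
at $y$. Put $\Lambda=\alpha\I\subset A^p$. Choose $f_i\in E_1$ of degree at most $S$
such that the values at $y$ of $w_i=\alpha\varphi f_i$ form a basis for
$\{w(y);\ w\in\Lambda\}\subset\C^p$. Choose linear forms $\lambda_i$ on $A^p$ with
constant coefficients such that $\lambda_i(w_j(y))=\delta_{ij}$, and let
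$\Pi=\sum w_i\lambda_i$. Then $(1-\Pi)\Lambda\subset\m_yA^p$. Put
$$
\Theta=\gamma(1-\Pi)\alpha,\qquad U=\alpha\gamma(1-\Pi),\qquad
H'=H+\sum(f_i-H\varphi f_i)\,\lambda_i\alpha .
$$
Here $\Pi$ has excess at most $3S$, $\Theta$ and $U$ have excess at most $5S$, and
$H'$ has excess at most $4S$. By \eqref{model},
$\gamma w_i=\varphi(f_i-H\varphi f_i)$, and hence
\begin{equation}\label{corr}
g-\Theta g=\varphi H'g\quad\text{for all }g\in\I.
\end{equation}
Thus $\Theta\I\subset\I\cap\m_yE_0$, which equals $\m_y\I$ by Lemma~\ref{flat}.
Since $U\alpha=\alpha\Theta$, it follows that $U\Lambda\subset\m_y\Lambda$.

Let $K$ be the fraction field of $A$. Let $\chi(\xi)$ be the characteristic
polynomial of $U$ on the subspace $K\Lambda\subset K^p$, and let $h\le p$ be its
degree. It is a monic factor of $\det(\xi-U)$, so $\chi\in A[\xi]$ by Gauss' lemma.
If we give $\xi$ the weight $5S$, then $\det(\xi-U)$ has weighted degree $5Sp$.
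Both $\chi$ and its cofactor are monic in $\xi$, so $\chi$ has weighted degree
$5Sh\le5S^2$.

Since $U\Lambda\subset\m_y\Lambda$, the restriction of $U$ to $\Lambda$ is
annihilated by a monic polynomial in $A[\xi]$ that is congruent to a power of $\xi$
modulo $\m_y$. As $\chi$ divides a power of this polynomial, $\chi\equiv\xi^h$
modulo $\m_y$. Therefore $a:=\chi(1)$ has degree at most $5S^2$, and $a(y)=1$.

For $g\in\I$ we have $\Theta\chi(\Theta)g=\gamma(1-\Pi)\chi(U)\alpha g=0$. Write
$$
a-\xi\chi(\xi)=(1-\xi)\vartheta(\xi).
$$
Then $\vartheta\in A[\xi]$ has weighted degree at most $5S^2$. By \eqref{corr},
$$
ag=(1-\Theta)\vartheta(\Theta)g=\varphi H'\vartheta(\Theta)g\quad\text{for all }g\in\I.
$$
The map $X=H'\vartheta(\Theta)$ has excess at most $5S^2+4S\le7S^2$, and
$\varphi X$ has excess at most $8S^2$. Thus $a\in\a$.
\end{proof}

We can now eliminate several variables in one step.

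\begin{prop}\label{step}
Assume that there is a model of size $S$ over $A$, and that
$\dim W_\nu\le\nu-k$, where $1\le k\le\nu$. Let $A'$ be generated by $\nu-k$ general
linear forms in $A$. Then there is a model over $A'$ whose size $S'$ satisfies
$$
12S'\le(12S)^{2k+1}.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{cramer} the zero set of $\a$ has codimension at least $k$. Hence $k$
general elements $a_1,\ldots,a_k$ of $\a$ satisfy the hypothesis of
Lemma~\ref{split}. Let $X_i$ correspond to $a_i$ as in \eqref{inverse}. Let $I_i$,
$s$ and $q_i$ be as in Lemma~\ref{split}, and put $b=3k^2D^k$.

The $A$-module $E_0$ has a basis consisting of unit vectors multiplied by monomials
in $n-\nu$ complementary coordinates. We let $q_i$ act on the coefficients with
respect to this basis; its excess is still at most $b$. Define $A'$-linear maps on
$E_0$ by
$$
\Theta_i=1-q_i\,(a_i-\varphi X_i)-\varphi X_i\,q_i .
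$$
They have excess at most $b+D$. Since $a_i-\varphi X_i$ and $\varphi X_i$ are
$A$-linear, part (b) of Lemma~\ref{split} shows that $\Theta_i$ preserves
$I_{i-1}E_0$, and that
$$
\Theta_i(a_ig)\equiv a_ig-(a_i-\varphi X_i)g-\varphi X_ig=0
\quad\text{modulo }I_{i-1}E_0 .
$$
Thus $\Theta_i$ maps $I_iE_0$ into $I_{i-1}E_0$, and so
$\Theta=\Theta_1\cdots\Theta_k$ annihilates $I_kE_0$.

On $\I$ we have $1-\Theta_i=\varphi X_iq_i$ by \eqref{inverse}. In particular
$\Theta_i\I\sub\I$. By telescoping,
\begin{equation}\label{tele}
1-\Theta=\varphi H_0\ \text{ on }\I,\qquad\text{where }\
H_0=\sum_{i=1}^kX_iq_i\Theta_{i+1}\cdots\Theta_k .
\end{equation}
Both $\Theta$ and $H_0$ have excess at most $k(b+D)$.

Let $L\subset A$ be the free $A'$-module spanned by the monomials in
$t_1,\ldots,t_k$ of degree at most $k(D-1)$. Its rank is
$\binom{kD}{k}\le(3D)^k$. Identify $L^p$ with $(A')^{p'}$ by means of the monomial
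basis, and put
$$
\alpha'=s\alpha,\qquad\gamma'=\Theta\gamma|_{L^p},\qquad H'=H+H_0\gamma\alpha .
$$
Since $1-s$ takes values in $I_k$ and $\gamma$ is $A$-linear, we have
$\gamma'\alpha'=\Theta\gamma\alpha$. For $g\in\I$ it follows from \eqref{tele} and
\eqref{model} that
$$
\gamma'\alpha'g=\gamma\alpha g-\varphi H_0\gamma\alpha g=g-\varphi H'g .
$$
Moreover $s(c\,\alpha\varphi f)=s((sc)\,\alpha\varphi f)$ for $c\in A$. Hence
$\alpha'\I$ is generated over $A'$ by the elements $\alpha'\varphi(\mu f)$, where
$\deg f\le S$ and $\mu$ is a monomial in $L$.

It remains to estimate the size. We have $p'\le S(3D)^k$. The excesses of
$\alpha'$, $\gamma'$ and $H'$, as well as the degrees of the $\mu f$, are at most
$$
k(b+D)+kD+2S\le6k^3D^k\le6(3D)^k .
$$
We can thus take $S'=6S(24S^2)^k$, and then $12S'\le12S(144S^2)^k$.
\end{proof}

\section{Raising the degree}\label{raise}

The examples in Theorem~\ref{lower} are obtained by repeating one construction.
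It compares $x^K$ and $y^K$ along a line $x=zy$, which is the mechanism behind the
examples in \cite{MM} and \cite{Yap}. We arrange it so that the exponent is
multiplied by an arbitrary integer $\kappa$, while only one new value of the depth
appears.

Let $A=\C[z_1,\ldots,z_\nu,w]$, $\nu\ge1$. By a \emph{family} over $A$ we mean
matrices
$$
\varphi(d)=\varphi_0+z_1^d\varphi_1+\cdots+z_\nu^d\varphi_\nu\colon E_1\to E_0\ne0,
\qquad d\ge2,
$$
where the $\varphi_j$ are fixed matrices over $A$, together with a fixed vector $g$
that lies in the image of each $\varphi(d)$. Let $M(d)$ be the cokernel of
$\varphi(d)$, and let $h(d)$ be the least degree in $w$ of a solution to
$\varphi(d)v=g$.

Fix $\kappa\ge1$ and put $R=A[x_1,\ldots,x_\kappa,y_1,\ldots,y_\kappa]$. Let
$\cc\subset R$ be the ideal generated by
\begin{equation}\label{chain}
x_{i+1}-x_i^d,\quad y_{i+1}-y_i^d\quad(1\le i<\kappa),\qquad
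x_1x_\kappa^d,\qquad y_1y_\kappa^d .
\end{equation}
With $K=d^\kappa$, $x=x_1$ and $y=y_1$ we have
$R/\cc=A[x,y]/(x^{K+1},y^{K+1})$. In this ring $x_\kappa^d=x^K$ and
$y_\kappa^d=y^K$.

\begin{lma}\label{amp}
For each family over $A$ there is a family $\varphi'(d),g'$ over $R$ such that
\begin{enumerate}
\item[(a)] all products of an element in \eqref{chain} and a unit vector are among
the columns of $\varphi'(d)$;
\item[(b)] as an $A$-module, $M'(d)$ is the direct sum of $M(d^\kappa)$ and a
nonzero free module of finite rank;
\item[(c)] $h'(d)\ge h(d^\kappa)$.
\end{enumerate}
\end{lma}

\begin{proof}
Take $\nu+1$ copies of $E_0\otimes R$, and write $u^{(j)}$ for the element $u$ in
copy number $j=0,\ldots,\nu$. The columns of $\varphi'(d)$ are those prescribed in
(a), together with
\begin{equation}\label{first}
x_iu^{(0)},\qquad y_iu^{(0)},\qquad(x_1-z_jy_1)u^{(j)},\qquad
y_\kappa^du^{(j)}-u^{(0)},
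\end{equation}
where $u$ is a unit vector in $E_0$, $1\le i\le\kappa$ and $1\le j\le\nu$, and
\begin{equation}\label{second}
(\varphi_0f)^{(0)}+x_\kappa^d\sum_{j=1}^\nu(\varphi_jf)^{(j)},
\end{equation}
where $f$ is a unit vector in $E_1$. These matrices have the form required of a
family. Let $g'=g^{(0)}$.

Let $M_1$ be the quotient by the columns in (a) and \eqref{first}. Before the last
relations in \eqref{first} are imposed, copy number $0$ is $E_0$, and copy number
$j\ge1$ is $E_0\otimes A[y]/(y^{K+1})$, on which $x$ acts as $z_jy$. The elements
$y^Ku^{(j)}-u^{(0)}$ are annihilated by all $x_i$ and $y_i$. Hence $M_1$ is a free
$A$-module with basis $u^{(0)}$ and $y^iu^{(j)}$, $0\le i<K$, $1\le j\le\nu$.

In $M_1$ we have $x_\kappa^du^{(j)}=z_j^Ky^Ku^{(j)}=z_j^Ku^{(0)}$. So the column
\eqref{second} equals $(\varphi(K)f)^{(0)}$ in $M_1$, and this element is
annihilated by all $x_i$ and $y_i$. This proves (b), and also that $g'$ is in the
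image of $\varphi'(d)$.

If $\varphi'(d)v'=g'$, let $v$ consist of the entries of $v'$ that multiply the
columns \eqref{second}, with all $x_i$ and $y_i$ set to zero. Reading the equation
in $M_1$ gives $\varphi(K)v=g$. This proves (c).
\end{proof}

By (a), $M'(d)$ is supported on the subspace where all $x_i$ and $y_i$ vanish,
which we identify with $\C^{\nu+1}$. By (b) and \eqref{finite},
\begin{equation}\label{newdepth}
\depth_\zeta M'(d)=\min\big(\depth_\zeta M(d^\kappa),\ \nu+1\big),\qquad
\zeta\in\C^{\nu+1}.
\end{equation}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{upper}]
We first consider a matrix $\varphi$ as in Section~\ref{models}, with $r$ rows and
of degree at most $d$. Assume that
\begin{equation}\label{hyp}
\dim W_{n_i}\le n_{i+1}\quad(0\le i<\ell),\qquad W_{n_\ell}=\emptyset,
\end{equation}
and let $S_0=\max(r,d)$. We claim that there is a $\C$-linear map $X$ of excess at
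most $\frac12(12S_0)^e$ such that $\varphi Xg=g$ for all $g\in\im\varphi$.

Start with the model of size $S_0$ over $R$, and apply Proposition~\ref{step} with
$k=k_0,\ldots,k_{\ell-1}$. We get a model over a ring $A$ in $\nu=n_\ell=k_\ell$
variables, whose size $S$ satisfies
\begin{equation}\label{size}
12S\le(12S_0)^{(2k_0+1)\cdots(2k_{\ell-1}+1)}.
\end{equation}
By Lemma~\ref{cramer} the elements of $\a$ have no common zeros. By (N) we can
write $1=\sum a_jb_j$ with $a_j\in\a$, $b_j\in A$ and $\deg b_j\le2D^\nu$; this is
trivial if $\nu=0$. Let $X_j$ correspond to $a_j$ as in \eqref{inverse} and put
$X=\sum b_jX_j$. Then $\varphi Xg=g$ on $\im\varphi$, and the excess of $X$ is at
most
$$
2D^\nu+D\le\tfrac12(12S)^{2\nu+2}\le\tfrac12(12S_0)^e .
$$
This proves the claim.

If $V=\C^n$, take $\varphi=(F_1,\ldots,F_m)$ and $(Q_j)=X\Phi$. Then \eqref{hyp}
holds by the definition of the $n_i$. Since $S_0=d\le\frac12(12d)^e$, we get
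\eqref{bound} with $C=12$.

In general, after a linear change of coordinates, the homogeneous coordinate ring
of the closure of $V$ in $\P^N$ is finite over $\C[z_0,\ldots,z_n]$, where $z_0=0$
is the hyperplane at infinity. Dehomogenizing a set of homogeneous module
generators gives polynomials $\epsilon_1,\ldots,\epsilon_r$ with the following
property. Each polynomial $\Psi$ agrees on $V$ with a sum $\sum g_i\epsilon_i$,
where $g_i\in R=\C[x_1,\ldots,x_n]$ and $\deg g_i\le\deg\Psi$. By choosing $g=(g_i)$
for each monomial we may assume that $g$ depends linearly on $\Psi$.

Let the columns of $\varphi$ be a fixed set of generators for the relations among
the $\epsilon_i$ on $V$, together with the vectors that represent the products
$F_j\epsilon_i$. Then $\varphi$ has degree at most $d+c$, where $r$ and $c$ depend
only on $V$. Its cokernel is the coordinate ring of $Z$, so \eqref{hyp} follows
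from \eqref{finite}.

If $\Phi\in(F_j)$ on $V$, then the vector $g$ that represents $\Phi$ is in
$\im\varphi$. Let $v_{ji}$ be the entry of $Xg$ that multiplies the column of
$F_j\epsilon_i$. Then $Q_j=\sum_iv_{ji}\epsilon_i$ satisfy \eqref{rep}, and
\eqref{bound} holds with a constant $C$ that depends only on $r$, $c$ and the
degrees of the $\epsilon_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
We start from a variant of the Masser-Philippon example, see \cite{Br}. With
$\kappa=\kappa_\ell$ let
$$
\varphi(d)=\big(z_1^d,\ z_1-z_2^d,\ \ldots,\ z_{\kappa-1}-z_\kappa^d,\
1-z_\kappa w\big),\qquad g=1 .
$$
The entries have no common zeros, so $M(d)=0$. On the curve
$z_i=w^{-d^{\kappa-i}}$ all entries but the first vanish. There the equation
$\varphi(d)v=1$ reads $v_1=w^{d^\kappa}$. Since the $z_i$ are negative powers of
$w$, it follows that $h(d)\ge d^{\kappa_\ell}$.

Apply Lemma~\ref{amp} with $\kappa=\kappa_{\ell-1},\ldots,\kappa_0$, in this order.
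We obtain a family, again denoted $\varphi(d),g$, over a ring $R$ in $n-2$
variables, with
$$
h(d)\ge d^{\kappa_0\cdots\kappa_\ell}.
$$
The successive affine spaces form a flag
$L_\ell\subset\cdots\subset L_1\subset L_0=\C^{n-2}$, where
$\dim L_\ell=\kappa_\ell+1$ and $\dim L_i-\dim L_{i+1}=2\kappa_i$. Put
$L_{\ell+1}=\emptyset$. By \eqref{newdepth}, the support of $M(d)$ is $L_1$, and
$M(d)$ has depth $\dim L_i$ on $L_i\setminus L_{i+1}$ for $1\le i\le\ell$.

It remains to pass from modules to ideals. Let $r\ge2$ be the number of rows of
$\varphi(d)$, and let $\cc$ be the ideal \eqref{chain} from the last step. Introduce
two new variables $\sigma,\tau$. For $u\in R^r$ put
$$
[u]=\sum_{i=1}^ru_i\,\sigma^{i-1}\tau^{r-i}.
$$
Let the $F_j\in R[\sigma,\tau]$ be the elements in \eqref{chain}, the monomials of
degree $r$ in $\sigma,\tau$, and the polynomials $[u]$, where $u$ is a column of
$\varphi(d)$. Let $\Phi=[g]$. Then $\Phi\in(F_j)$, and the degrees are as stated.

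As an $R$-module,
$$
R[\sigma,\tau]/(F_j)=(R/\cc)^{r(r-1)/2}\oplus M(d).
$$
The ring $R/\cc$ is finite and free over the coordinate ring of $L_1$, so it has
depth $\dim L_1$ at each point of $L_1$. Hence the zero scheme $Z$ is supported on
$L_1\times\{0\}$ and has the same depth there as $M(d)$. It follows that
$n_i=\dim L_i$ for $1\le i\le\ell$, so the gaps are as stated.

Given a representation \eqref{rep}, take the part that is homogeneous of degree
$r-1$ in $\sigma,\tau$. In view of part (a) of Lemma~\ref{amp} this yields a
solution to $\varphi(d)v=g$ whose entries are sums of coefficients of the $Q_j$,
regarded as polynomials in $\sigma,\tau$. Thus some $Q_j$ has degree at least $h(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regthm}]
Let $R=\C[z_0,\ldots,z_n]$, with irrelevant ideal $\m$, let $M=R/J$, and put
$B=(12d)^{2(2k_0+1)\cdots(2k_{\ell-1}+1)}$. The depth of $M$ at a nonzero point of
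$\C^{n+1}$ is one more than the depth of the projective scheme at the
corresponding point of $\P^n$. Therefore
\begin{equation}\label{cone}
\dim W_{n_i+1}\le n_{i+1}+1\quad(0\le i<\ell),\qquad W_{n_\ell+1}\subset\{0\}.
\end{equation}
We prove by induction on $n$ that $\reg M\le(n+1)^2B/2$ for any sequence
$n=n_0>\cdots>n_\ell\ge0$ that satisfies \eqref{cone}. This suffices, since
$\reg J=\reg M+1$. The induction starts from the ring with no variables, where
$\reg M=0$.

Apply Proposition~\ref{step} $\ell$ times to a row of generators of $J$. We get a
model over a ring $A$ in $\nu=n_\ell+1\ge1$ variables. By \eqref{size},
$D=8S^2\le B/2$. By Lemma~\ref{cramer} the zero set of $\a$ is contained in $\{0\}$.

Let $T=H^0_\m(M)$. If $g\in R$ represents an element of $T$, then $cg\in J$ for some
nonzero $c\in A$. For $a\in\a$, \eqref{inverse} gives $c\,\varphi Xg=c\,ag$, and so
$ag=\varphi Xg\in J$. Thus $\a$ annihilates $T$. As $T$ is graded, so do the
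homogeneous components of the elements of $\a$. These are forms in $A$ of degree at
most $D$ with no common zero outside the origin, so by Macaulay's theorem the ideal
that they generate contains all forms in $A$ of degree $\nu D$. Hence
$l^{\nu D}T=0$ for every linear form $l\in A$.

The subrings were generated by general linear forms. We may therefore choose
$l\in A$ outside the associated primes of $M$ other than $\m$, and not vanishing on
any component of positive dimension of the sets $W_j$. Then $l$ is a nonzerodivisor
on $M$ outside the origin, so there it lowers the depth by exactly one. It follows
that $M/lM$ satisfies \eqref{cone} over $R/(l)$ for the sequence $n_i-1$, where the
last term is omitted if $n_\ell=0$. By induction,
$\rho:=\reg M/lM\le n^2B/2$.

Since $l$ is a nonzerodivisor on $M/T$, the module $T/lT$ embeds in
$H^0_\m(M/lM)$, and so it vanishes in degrees above $\rho$. Thus
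$T_j=l^{j-\rho}T_\rho$ for $j\ge\rho$, and $T_j=0$ for $j\ge\rho+\nu D$. By
\cite[Proposition~20.20]{Eis},
$$
\reg M\le\rho+\nu D\le n^2B/2+(n+1)B/2\le(n+1)^2B/2 .\qedhere
$$
\end{proof}

\end{document}
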